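\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Imp}[1]{\textsc{ImproveMaxCSP$(#1)$}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{On the complexity of trading constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider local search for the maximum constraint satisfaction problem when solutions are compared by the constraints they satisfy. Given a set $P$ of constraints, the task is to find an assignment at least as good as every assignment whose set of satisfied constraints differs from $P$ in at most $k$ elements. Anand et al.\ determined the parameterized complexity of this problem for a single symmetric Boolean predicate and asked about arbitrary languages. We prove a dichotomy between fixed-parameter tractability and W[1]-hardness for all finite Boolean languages, and for all finite languages over any finite domain that contain the unary relations. The language $\{x=y,\ x\wedge\neg y\}$, which they singled out as open, is W[1]-hard. Over larger domains a new tractable class appears.
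\end{abstract}

\section{Introduction}

A local search algorithm repeatedly looks for a better solution close to the one it holds. Parameterized complexity asks whether a neighborhood of radius $k$ can be searched in time $f(k)\cdot n^{O(1)}$. The answer depends on the problem and on how distance is measured.

For the constraint satisfaction problem (CSP), the usual distance counts the variables that change value. Szeider~\cite{Sz} studied it for \textsc{Sat} and \textsc{Max Sat}, and Fellows et al.~\cite{FF} for problems on sparse graphs. Krokhin and Marx~\cite{KM} classified the Boolean languages for which a nearby solution of smaller weight can be found in fixed-parameter time. Their central notion is \emph{flip separability}. When it holds, a local move can be split into independent moves. When it fails, a relation can be made to act as a two-literal clause.

Anand et al.~\cite{An} introduced a different distance for \textsc{Max CSP}: the number of \emph{constraints} that change status. A short move may now change any number of variables. The search is permissive, meaning that the output has to match the best solution in the neighborhood but may lie outside it. Their problem, \textsc{ImproveMaxCSP}, contains \textsc{MinCSP} parameterized by the number of violated constraints, whose Boolean case was classified by Kim et al.~\cite{KKPW}. Anand et al.\ proved a dichotomy for languages consisting of one symmetric Boolean predicate with all its sign patterns. Their first open problem is to extend it to all languages, and they name $\{x=y,\ x\wedge\neg y\}$ as an unresolved case.

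This paper classifies all Boolean languages (Theorem~\ref{thm:bool}) and all \emph{conservative} languages, those containing every unary relation, over every finite domain (Theorem~\ref{thm:main}). Non-conservative languages over larger domains are not covered. We also improve the parameter dependence of the two algorithms of~\cite{An}, from $2^{O(k\log k)}$ and $2^{O(k^2)}$ to $2^{O(k)}$. With three values there is a further tractable class. For example, over $\{0,1,2\}$ one may combine the relations $(x=0\leftrightarrow y=0)$ and $(x=1\wedge y=2)$ with all unary relations.

The hardness proof is built on the idea of Krokhin and Marx. Constraints that remain satisfied cost nothing in our distance, so their clause gadget can be applied to every relation definable from the language. Hence, when \textsc{Max CSP} is NP-hard, tractability requires all definable relations to be flip separable. This leaves little freedom, and two further reductions complete the classification.

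The paper proceeds as follows. Section~\ref{sec:prel} collects definitions and known tools. Section~\ref{sec:cons} treats conservative languages, and Section~\ref{sec:bool} derives the Boolean classification.

\section{Preliminaries}\label{sec:prel}

\textbf{Constraints.} A \emph{language} $\Gamma$ is a finite set of relations on a finite domain $D$, and $r$ denotes its largest arity. We identify a relation with its $0/1$ indicator function. A \emph{$\Gamma$-formula} consists of a set $V$ of variables and a list of constraints, each applying a relation of $\Gamma$ to a tuple of variables. Constraints may be repeated, and so may variables within a tuple. For $\alpha:V\to D$, let $\sat(\alpha)$ be the set of satisfied constraints, and put
\[
\val(\alpha)=|\sat(\alpha)|,\qquad \dist(\alpha,\beta)=|\sat(\alpha)\mathbin{\triangle}\sat(\beta)|.
\]
We use the following types of relations.
\begin{itemize}
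\item $R$ is \emph{unary} if it depends on at most one coordinate.
\item $R$ is a \emph{box} if it is a Cartesian product of subsets of $D$, its \emph{sides}. A side is \emph{proper} if it is not $D$. A non-unary box is nonempty and has at least two proper sides.
\item For a nonconstant $h:D\to\{0,1\}$, $R$ is an \emph{$h$-equality} if it is given by $h(x_i)=h(x_j)$ for two coordinates $i\ne j$. It is an \emph{$h$-disequality} if it is given by $h(x_i)\ne h(x_j)$.
\item $R$ is \emph{supermodular} for a linear order on $D$ if $R(s)+R(t)\le R(\min(s,t))+R(\max(s,t))$ for all tuples $s,t$. A language is supermodular if a single order works for all its relations.
\end{itemize}

The next definition extends that of~\cite{KM} to any domain. It is the same as invariance under the partial Maltsev operation of~\cite{LW}.

\begin{definition}
Let $t,t_1,t_2\in R$, where $t_1$ and $t_2$ differ from $t$ on disjoint sets of coordinates. We call $R$ \emph{flip separable} if, for all such tuples, applying both changes to $t$ gives a tuple of $R$.
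\end{definition}

The problem of Anand et al.\ is the following.
\begin{center}
\fbox{\parbox{0.92\linewidth}{
\Imp{\Gamma}\\[4pt]
\begin{tabular}{rp{0.8\linewidth}}
\emph{Input:} & A $\Gamma$-formula, a set $P$ of its constraints, and an integer $k$.\\[2pt]
\emph{Task:} & Find an assignment $g$ with $\val(g)\ge\val(\alpha)$ for every $\alpha$ such that $|\sat(\alpha)\mathbin{\triangle}P|\le k$.
\end{tabular}}}
\end{center}
An algorithm for \textsc{Max CSP}$(\Gamma)$ solves this problem, and for large $k$ the two problems coincide. The classical complexity is therefore known.

\begin{theorem}[\cite{CCJK,DJKK}]\label{thm:max}
\textsc{Max CSP}$(\Gamma)$ is solvable in polynomial time if $\Gamma$ is supermodular. It is NP-hard if $\Gamma$ is conservative and not supermodular.
\end{theorem}

\noindent\textbf{Parameterized complexity.} The parameter is always $k$, and $n$ is the input size. See~\cite{book} for FPT, W[1] and parameterized reductions. We reduce from the W[1]-hard problems \textsc{Independent Set}, \textsc{Multicolored Clique} and \textsc{Odd Set}~\cite{book}. The algorithms use the following tools.

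\begin{description}
\item[(T1)] A supermodular function of Boolean variables can be maximized in polynomial time, also subject to conditions $y\le y'$, $y=0$ and $y=1$~\cite{Sch}. Linear functions, $1-|y-y'|$, $\prod y_i$ and $\prod(1-y_i)$ are supermodular, and so are their sums.
\item[(T2)] For a fixed alphabet and an $n$-element set, one can list in time $2^{O(q)}n^{O(1)}$ a family of maps from the set to the alphabet that extends every partial map on at most $q$ elements~\cite{NSS}.
\item[(T3)] For an $n$-element set, one can list in time $2^{O(a\log(a+b))}n^{O(1)}$ a family of subsets such that, for all disjoint $A,B$ with $|A|\le a$ and $|B|\le b$, some member contains $A$ and avoids $B$~\cite{Chit}.
\item[(T4)] Fix a vertex $\tau$ of a multigraph. A connected vertex set avoiding $\tau$ is \emph{important} if every connected proper superset avoiding $\tau$ has more outgoing edges. Each vertex lies in at most $4^\ell$ important sets with at most $\ell$ outgoing edges, and these can be listed in time $4^\ell n^{O(1)}$~\cite[Section~8.2]{book}.
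\end{description}

\section{Characterizing conservative languages}\label{sec:cons}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a conservative language. If $\Gamma$ is supermodular, then \Imp{\Gamma} is solvable in polynomial time. Otherwise it is NP-hard, and it is \textup{FPT} in each of the following cases.
\begin{itemize}
\item[(a)] Every relation is a box.
\item[(b)] For some $h$, every relation is unary, an $h$-equality or an $h$-disequality.
\item[(c)] For some $h$, every relation is unary, an $h$-equality, or a box whose proper sides are all contained in $h^{-1}(1)$.
\end{itemize}
In every remaining case it is \textup{W[1]}-hard.
\end{theorem}

We begin with the algorithms, none of which needs $\Gamma$ to be conservative. Iterative compression~\cite{RSV} lets us start from an assignment.

\begin{lemma}\label{lem:start}
\Imp{\Gamma} reduces to polynomially many instances with parameter $O(k)$ in which $P=\sat(\beta)$ for a given assignment $\beta$.
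\end{lemma}
\begin{proof}
Suppose that $|\sat(\alpha)\mathbin{\triangle}P|\le k$. Add the constraints of $P$ one by one, keeping an assignment that violates at most $k$ of those added. After an addition, the current assignment violates at most $k+1$ of them and $\alpha$ violates at most $k$. So one call with parameter $2k+1$ restores the invariant.

Let $\beta$ be the final assignment. If $\val(\beta)\ge|P|+k$, output $\beta$. Otherwise $\beta$ satisfies at most $2k$ constraints outside $P$. Then $\dist(\alpha,\beta)\le4k$, and one more call suffices.
\qed\end{proof}

In the next three proofs, $\beta$ is given and $\alpha$ is any assignment with $\dist(\alpha,\beta)\le k$. Each algorithm runs through a family of guesses that does not depend on $\alpha$. For each guess it maximizes a supermodular lower bound on the value, and at the end it outputs the best assignment found. We show that for some guess the bound reaches $\val(\alpha)$. Anand et al.\ already combine guessing with supermodular maximization for conjunctions, and linear bounds on unwanted terms appear in~\cite{NB}.

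When we speak of the variables of a constraint, we ignore coordinates on which its relation does not depend. A variable is \emph{special} if it belongs to a unary or box constraint in $\sat(\alpha)\mathbin{\triangle}\sat(\beta)$. There are at most $rk$ special variables.

\begin{lemma}\label{lem:box}
In case (a), the problem is solvable in time $2^{O(k)}n^{O(1)}$.
\end{lemma}
\begin{proof}
By (T2), guess $\gamma:V\to D$ that agrees with $\alpha$ on the special variables. For $z\in\{0,1\}^V$, let $g(v)=\gamma(v)$ if $z_v=1$ and $g(v)=\beta(v)$ otherwise. Write each constraint $C$ as a conjunction of conditions $v\in S_v$, one for each of its variables, and put
\begin{equation}\label{eq:box}
b_C(z)=\begin{cases}
\prod_{v:\,\gamma(v)\notin S_v}(1-z_v)&\text{if $\beta$ satisfies $C$},\\
\prod_v z_v&\text{if $\beta$ violates $C$ and $\gamma$ satisfies $C$},\\
0&\text{otherwise},
\end{cases}
\end{equation}
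where the products range over the variables of $C$. If $b_C(z)=1$, then $g$ satisfies $C$. If $z$ is the indicator of the special variables, then $b_C(z)=1$ for every $C\in\sat(\alpha)$. Maximize $\sum_Cb_C$ by (T1).
\qed\end{proof}

Given $h$, an \emph{edge} is an $h$-equality or $h$-disequality constraint on two distinct variables. Such a constraint on a repeated variable is constant, and we discard it. Let $\mu_v(a)$ be the number of unary constraints on $v$ that accept $a$, and let $\mu_v^i=\max\{\mu_v(a):h(a)=i\}$.

\begin{lemma}\label{lem:par}
In case (b), the problem is solvable in time $2^{O(k)}n^{O(1)}$.
\end{lemma}
\begin{proof}
Let the Boolean variable $d_v$ indicate that the $h$-value of $v$ differs from $h(\beta(v))$. Given $d$, assign to each $v$ a value that maximizes $\mu_v$ among those with the prescribed $h$-value. The unary constraints then contribute a linear function of $d$.

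An edge $uv$ satisfied by $\beta$ contributes $1-|d_u-d_v|$. An edge $e=uv$ violated by $\beta$ contributes $|d_u-d_v|$, which we replace by the lower bound $\sigma_e(d_u-d_v)$ for a guessed sign $\sigma_e$. At the vector $d$ determined by $\alpha$, either sign is exact unless $\alpha$ satisfies $e$. This happens for at most $k$ of these edges, so (T2) supplies signs that are all exact. Apply (T1).
\qed\end{proof}

Case (c) is more delicate. A newly satisfied box holds its variables in $h^{-1}(1)$, while giving up an old box lets its variables leave. These opposite effects meet along the edges. We confine the second effect to regions with few relevant variables, using the sampling of important separators of Marx and Razgon~\cite{MR2}. New boxes are then always evaluated in the less favorable state of each region.

\begin{lemma}\label{lem:mixed}
In case (c), the problem is solvable in time $2^{O(k^2)}n^{O(1)}$.
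\end{lemma}
\begin{proof}
Let $H=h^{-1}(1)$ and $V_i=\{v:h(\beta(v))=i\}$. In this proof, a box constraint is one whose relation is a non-unary box. A \emph{terminal} is a variable of a box constraint satisfied by $\beta$, so all terminals lie in $V_1$. Let $X=\{v\in V_1:\alpha(v)\notin H\}$. Every terminal in $X$ is special.

\emph{Regions.} Let $G$ be the multigraph formed by $V_1$ and the edges inside it, with a new vertex $\tau$ joined to every terminal. At most $\ell=(r+1)k$ edges of $G$ leave $X$. Let $W_0$ be the union of the components of $G$ that avoid $\tau$.

A component of $G[X]$ with no outgoing edge lies in $W_0$. There are at most $\ell$ other components. Enlarge each of them to an important set with no more outgoing edges, and let $U$ be the union of these sets. At most $\ell$ edges leave $U$. Thus $U$ contains at most $\ell$ terminals and has at most $\ell$ neighbors outside $U$.

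List all important sets with at most $\ell$ outgoing edges. At most $\ell4^\ell$ of them contain an outside neighbor of $U$. By (T3), guess a subfamily that includes the sets chosen above and excludes those containing such a neighbor. Let $W$ be the union of this subfamily and $W_0$. The \emph{regions} are the components of $G[W]$ with at most $\ell$ terminals. For a correct guess, every component of $G[W]$ that meets $X$ lies in $U$ or in $W_0$. Hence $X$ is covered by regions.

Call a region \emph{relevant} if it meets $X$ or contains a special variable. The relevant regions contain at most $\ell+rk\ell$ terminals in total. By (T2), guess $\gamma:V\to D$ that agrees with $\alpha$ on these terminals and on all special variables. Also guess a sign $\sigma_e$ for each edge between $V_0$ and $V_1$. We require $\sigma_e=1$ if $\alpha$ puts both ends in $H$, and $\sigma_e=-1$ if it puts neither end in $H$. This prescribes at most $k$ signs.

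\emph{The lower bound.} Take Boolean variables $y_v,z_v$ for each $v\in V$ and $s_B$ for each region $B$, subject to the following conditions.
\begin{enumerate}
\item If $v\in V_1$ lies in no region, then $y_v=1$. If $v$ is a terminal in a region, then $y_v=h(\gamma(v))$.
\item If $\gamma(v)\in H$, then $z_v\le y_v$.
\item If $\gamma(v)\notin H$, then $z_v=s_B$ when $v$ is a terminal in a region $B$, and $z_v=0$ otherwise.
\end{enumerate}
With $b_C$ as in~\eqref{eq:box} for the box constraints $C$, define
\begin{align*}
Q(y)={}&\sum_{uv\text{ inside }V_0\text{ or }V_1}(1-|y_u-y_v|)
+\sum_{e=uv\text{ across}}\sigma_e(y_u+y_v-1)
+\sum_{v\text{ not terminal}}\mu_v^{y_v},\\
\Psi(z)={}&\sum_Cb_C(z)
+\sum_{v\text{ terminal}}\bigl((1-z_v)\mu_v(\beta(v))+z_v\mu_v(\gamma(v))\bigr)\\
&+\sum_{v\text{ not terminal}}z_v\bigl(\mu_v(\gamma(v))-\mu_v^1\bigr).
\end{align*}
No edge joins two regions. So under condition~1 we have $Q=Q_0+\sum_BQ_B$, where $Q_0$ depends only on the variables of $V_0$ and $Q_B$ only on those of $B$. Compute by (T1) the maximum $q_B$ of $Q_B$ subject to condition~1. Then maximize the supermodular function
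\[
\Phi(y,z,s)=Q(y)+\Psi(z)+\sum_B(1-s_B)\bigl(Q_B(1,\dots,1)-q_B\bigr)
\]
subject to conditions 1--3.

Let $\hat y$ be obtained from $y$ by setting all entries to $1$ in each region with $s_B=0$. Since $Q_B(y)\le q_B$, we have $\Phi\le Q(\hat y)+\Psi(z)$. Define $g(v)=\gamma(v)$ if $z_v=1$. If $z_v=0$, let $g(v)=\beta(v)$ for a terminal, and otherwise let $g(v)$ be a value with $h$-value $\hat y_v$ that maximizes $\mu_v$.

Conditions 1--3 give $h(g(v))=\hat y_v$ for every $v$. Each edge term of $Q(\hat y)$ is therefore at most the truth value of that edge under $g$. The unary terms for $v$ add up to $\mu_v(g(v))$, and $b_C(z)=1$ implies that $g$ satisfies $C$. Hence $\Phi(y,z,s)\le\val(g)$.

\emph{Correct guesses.} Put $s_B=1$ exactly for the relevant regions. On every other region let $y$ attain $q_B$, and elsewhere put $y_v=h(\alpha(v))$. Put $z_v=1$ exactly when $v$ is special and either $\alpha(v)\in H$ or $v$ is a terminal. Conditions 1--3 hold because $X$ is covered by relevant regions, their terminals are guessed correctly, and every terminal in $X$ is special.

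Now $\hat y=h\circ\alpha$ and $\Phi=Q(\hat y)+\Psi(z)$. All edge terms are exact. Every box constraint satisfied by $\alpha$ has $b_C(z)=1$; for a newly satisfied one we use that its proper sides lie in $H$. The unary terms for $v$ add up to at least $\mu_v(\alpha(v))$; for a non-special terminal we use $\mu_v(\beta(v))=\mu_v(\alpha(v))$. Hence $\Phi\ge\val(\alpha)$.
\qed\end{proof}

We turn to hardness. \emph{For the rest of this section, $\Gamma$ is conservative and not supermodular.} We call $\Gamma$ \emph{hard} if some W[1]-hard problem has a parameterized reduction that outputs a $\Gamma$-formula, an assignment $\beta$ and an integer $k$ such that
\begin{itemize}
\item for a yes-instance, some $\alpha$ has $\val(\alpha)>\val(\beta)$ and $\dist(\alpha,\beta)\le k$;
\item for a no-instance, $\beta$ has maximum value among all assignments.
\end{itemize}
A solution to \Imp{\Gamma} with $P=\sat(\beta)$ distinguishes the two cases.

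A \emph{context} for coordinate $i$ of $R$ is an assignment $u$ to the other coordinates. We write $R_i(a,u)$ for the resulting truth value when coordinate $i$ is $a$. A pair $\{a,b\}\subseteq D$ is \emph{active} if $R_i(a,u)-R_i(b,u)$ is a nonconstant function of $u$ for some $R\in\Gamma$ and some $i$. We need two observations.
\begin{description}
\item[(O1)] If $\{a,b\}$ is not active, changing a variable from $a$ to $b$ changes the truth value of each constraint by an amount independent of the other variables. To see this, change its occurrences one at a time.
\item[(O2)] Any two nonconstant functions on $D$ separate a common pair. Indeed, let the first separate $c$ and $d$. If the second does not, it separates some $e$ from both, and the first separates $e$ from one of them.
\end{description}

We will restrict variables to \emph{lists}, that is, nonempty subsets of $D$. Singleton lists provide constants. A \emph{bit} is a variable whose list is an active pair, and a \emph{reward} is a conjunction of conditions $x=a$ on distinct bits. The next proof uses a graph on pairs in the manner of Kolmogorov and \v{Z}ivn\'y~\cite{KZ}.

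\begin{lemma}\label{lem:reward}
Active pairs exist. For every reward there is a $\Gamma$-formula with lists whose value, maximized over its additional variables, is twice the truth value of the reward plus a constant.
\end{lemma}
\begin{proof}
Let $\rho$ range over the binary functions obtained from relations of $\Gamma$ by keeping two coordinates, in either order, and fixing the rest. For ordered pairs $p=(a,b)$ and $q=(c,d)$, put
\[
\rho[p,q]=\rho(a,c)+\rho(b,d)-\rho(a,d)-\rho(b,c).
\]
Any two contexts are connected by single-coordinate changes. So $p$ is active if and only if $\rho[p,q]\ne0$ for some $\rho$ and $q$. Form a graph $\Lambda$ on the ordered active pairs by joining $p$ and $q$ whenever some $\rho[p,q]$ is positive. Adjacency is symmetric and is preserved by reversing both pairs. By (O2), for any vertices $p,p'$ there is a neighbor $q$ of $p$ such that $q$ or its reverse is a neighbor of $p'$. Hence every vertex is connected to $p$ or to its reverse.

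Suppose that $\Lambda$ is empty or disconnected. In the latter case it has two components, exchanged by reversal. Let $O$ be one of them, or let $O=\emptyset$ if $\Lambda$ is empty. Then $\rho[p,q]\ge0$ for all $p,q\in O$.

Viewed as a digraph on $D$, the set $O$ is acyclic. Indeed, the numbers $\rho[p,q]$ sum to zero as $p$ runs along a directed cycle, while a suitable choice of $\rho$ and $q\in O$ makes one of them positive and none negative. Extend $O$ to a linear order. Every increasing pair is in $O$ or is inactive, so every $\rho$ is supermodular. On a product of chains, supermodularity in every two coordinates implies supermodularity~\cite{Top}. This contradicts the assumption on $\Gamma$.

Thus $\Lambda$ is nonempty and connected. Identify each ordered pair with $(0,1)$. On bits $x,y$ with adjacent lists, some $\rho$ equals $mxy$ plus an affine function, where $m\in\{1,2\}$. Taking $2/m$ copies and adding unary constraints expresses $[x=y]$ up to a constant. Composing along walks in $\Lambda$ does the same for any two bits, with either ordering of their lists. We can therefore express $2xy=[x=y]+x+y-1$ for any two literals $x,y$. Finally, for literals $x_1,\dots,x_j$ and a new bit $z$, the maximum over $z$ of $2z(x_1+\dots+x_j-j+1)$ is $2x_1\cdots x_j$.
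\qed\end{proof}

An \emph{extended formula} has lists, \emph{crisp} $\Gamma$-constraints, \emph{soft} $\Gamma$-constraints, and rewards whose length is bounded in terms of $\Gamma$. Its assignments must respect the lists and the crisp constraints. The value of an assignment counts the satisfied soft constraints and rewards. The distance between two assignments counts the soft constraints that change status and the rewards in which some variable changes.

It suffices to prove hardness with extended formulas. To obtain a $\Gamma$-formula, double each soft constraint and replace each reward using Lemma~\ref{lem:reward}. Then turn the lists into crisp unary constraints, and repeat every crisp constraint more times than there are soft constraints in total. Extend $\alpha$ and $\beta$ optimally to the new variables, and identically on the rewards whose variables do not change. Optimality and strict improvement are preserved, and the distance grows by at most a constant factor.

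A relation is \emph{definable} if it is the projection, onto distinct variables, of the solution set of a $\Gamma$-formula with lists. Definable relations can be used as crisp constraints, and they contribute nothing to the distance. The next lemma adapts the clause gadget of Krokhin and Marx.

\begin{lemma}\label{lem:flip}
If some definable relation $Z$ is not flip separable, then $\Gamma$ is hard.
\end{lemma}
\begin{proof}
Choose a counterexample $t,t_1,t_2$, with changes on disjoint sets $S_1,S_2$, that minimizes $|S_1|+|S_2|$. We claim that the old value $a$ and the new value $b$ at each changed coordinate form an active pair. Otherwise, by (O1), replacing $a$ by $b$ there changes the number of satisfied constraints in the definition of $Z$ by a constant. Both values occur in solutions, so this constant is zero. Then $a$ and $b$ are interchangeable at this coordinate, and dropping the change gives a smaller counterexample.

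Let $(G,m)$ be an instance of \textsc{Independent Set}. Add $m-1$ pairwise nonadjacent vertices, each joined to all of $G$. For every vertex, introduce one bit for each coordinate in $S_1\cup S_2$, whose list consists of the old and the new value. Add a reward saying that all bits of this vertex are new. For every edge $uv$, impose a crisp $Z$. It takes the coordinates in $S_1$ from $u$, those in $S_2$ from $v$, and the others from $t$.

The rewarded vertices always form an independent set. Conversely, every independent set is realized by making its bits new and all other bits old. Let $\beta$ realize the $m-1$ added vertices. If $G$ has an independent set of size $m$, it gives an improvement at distance $2m-1$. Otherwise $\beta$ is optimal.
\qed\end{proof}

\begin{lemma}\label{lem:lin}
Suppose that fixing all but three coordinates of some $R\in\Gamma$, and restricting these three to pairs, gives an equation $x+y+z=\varepsilon$ modulo $2$, where each pair is identified with $\{0,1\}$. Then $\Gamma$ is hard.
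\end{lemma}
\begin{proof}
Fixing $y$ or $z$ defines bijections between the first pair $p$ and the other two. So a ternary equation on $p$ is definable. By exchanging the names of the elements of $p$ if necessary, we make it homogeneous. Using partial sums, every homogeneous equation on $p$ then has a definition of linear size.

In \textsc{Odd Set} we are given subsets of $\{1,\dots,N\}$ and an integer $m$, and seek a set of at most $m$ elements that meets each of them in an odd number of elements. Take variables $x_1,\dots,x_N,s$ with list $p$, and impose the crisp equation $\sum_{i\in A}x_i=s$ for each given set $A$. Add the soft constraints $x_i=0$, and $m+1$ soft copies of $s=1$. Let $\beta$ be all zero. An assignment beats $\beta$ exactly when $s=1$ and at most $m$ of the $x_i$ are $1$. Its distance from $\beta$ is then at most $2m+1$.
\qed\end{proof}

The last reduction needs two kinds of gadget. Let $N_i(a)=\{u:R_i(a,u)=1\}$. A pair $p=\{a,b\}$ is a \emph{wire} if $N_i(a)$ and $N_i(b)$ are nonempty and disjoint for some $R\in\Gamma$ and some $i$. Let $x,x'$ have list $p$, and apply $R$ softly to each of them at coordinate $i$, with a common tuple of new variables as context. The best value of this \emph{equality gadget} is $2$ if $x=x'$ and $1$ otherwise.

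A \emph{probe for $a$ on $p$} is an extended formula containing a variable $x$ with list $p$ and a bit $z$, regarded as $0/1$-valued, with two properties.
\begin{itemize}
\item For all values of $x$ and $z$, the best extension has value $z\cdot[x=a]$ plus a fixed constant.
\item For $z=0$, there are best extensions for $x=a$ and for $x=b$ at distance zero from each other.
\end{itemize}
So a probe reads $x$ when it is switched on, and lets $x$ change at no cost when it is off.

\begin{lemma}\label{lem:probe}
If $R_i(a,u)=R_i(b,u)$ and $R_i(a,u')>R_i(b,u')$ for some $R\in\Gamma$ and contexts $u,u'$, then there is a probe for $a$ on $\{a,b\}$.
\end{lemma}
\begin{proof}
By (O1), changing a context along an inactive pair does not affect the difference $R_i(a,\cdot)-R_i(b,\cdot)$. So we may assume that $u$ and $u'$ differ only in active pairs. Take a tuple $w$ of variables whose lists consist of the corresponding entries of $u$ and $u'$, and a bit $z$. Add the soft constraint $R_i(x,w)$ and two copies of each of the rewards $(z=0\wedge w=u)$ and $(z=1\wedge w=u')$. If $R_i(a,u)=1$, also add the reward $z=1$. A best extension has $w=u$ for $z=0$ and $w=u'$ for $z=1$, and both properties follow.
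\qed\end{proof}

The following reduction selects objects by cutting paths, as in the hardness proofs for paired cuts~\cite{MR1,An}.

\begin{lemma}\label{lem:chain}
If a wire $p=\{a,b\}$ has probes for both $a$ and $b$, then $\Gamma$ is hard.
\end{lemma}
\begin{proof}
Take an instance of \textsc{Multicolored Clique} with $m\ge2$ colors, and let $K=\binom m2$. For each color we build a chain whose positions are the vertices of that color and one dummy. For each two colors we build a chain whose positions are the edges between them and one dummy.

A chain with $N$ positions has variables $x_0,\dots,x_N$ with list $p$, except that $x_0=a$ and $x_N=b$ are constants. Consecutive variables are joined by $K+1$ equality gadgets. Position $j$ is \emph{selected} if $x_{j-1}=a$ and $x_j=b$. Each chain has a selected position, and a chain with $1+e$ selected positions has exactly $1+2e$ unequal consecutive pairs.

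A \emph{test} consists of two positions, and it is passed if both are selected. Create a test for each edge and each of its ends. Also create a test for the dummy of each edge chain and the dummy of each of its two colors, but omit one of these dummy tests.

A test asks for the values of four chain variables. Attach the four corresponding probes, with switches $z_1,\dots,z_4$. Add the four rewards $z_j=0$ and the reward $z_1=\dots=z_4=1$. Up to a constant, the best value of this gadget is $1$ if the test is passed and $0$ otherwise. In the latter case it is attained with all switches off.

Fix the chain variables, and let $e$ be the total number of selected positions beyond the first in each chain. Up to a constant, the best value is
\[
(\text{number of passed tests})-2(K+1)e.
\]
Each position of an edge chain occurs in at most two tests, so at most $2(K+e)$ tests are passed. If $e\ge1$, the value is therefore at most $0$. If $e=0$, it is at most $2K$, with equality only if every selected position of an edge chain passes two tests. In that case, one selected dummy would force all chains to select their dummies, which the omitted test rules out. So value $2K$ is attainable exactly when there is a multicolored clique.

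Let $\beta$ select just the dummies. Its value is $2K-1$, so it is optimal for a no-instance. For a yes-instance, let $\alpha$ select a clique. Extend both assignments optimally, switching off the tests that are not passed and using the extensions from the definition of a probe. A test passed by neither assignment contributes zero to the distance. So does an equality gadget whose ends are equal in both assignments. There remain at most $4K$ tests and $2(K+1)(K+m)$ equality gadgets, so the distance is $O(m^4)$.
\qed\end{proof}

Flip separability now determines the relations that are not boxes.

\begin{lemma}\label{lem:struct}
If $\Gamma$ is not hard and contains a relation that is not a box, then there is an $h$ such that every such relation is an $h$-equality or an $h$-disequality. Moreover, $h(x)=h(y)$ is definable.
\end{lemma}
\begin{proof}
Let $R\in\Gamma$ not be a box. By Lemma~\ref{lem:flip}, it is flip separable. Hence, for each $i$, any two sets $N_i(a)$ and $N_i(b)$ are equal or disjoint. If for every $i$ all the nonempty sets $N_i(a)$ were equal, $R$ would be the product of its projections. So for some $i,a,b$, the sets $N_i(a)$ and $N_i(b)$ are nonempty and disjoint, and $\{a,b\}$ is a wire. These two sets cover all contexts. Otherwise Lemma~\ref{lem:probe} would give both probes, and Lemma~\ref{lem:chain} would apply.

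Choose contexts in $N_i(a)$ and $N_i(b)$ that differ in a single coordinate $j$, where they have values $c$ and $d$. Then $N_j(c)$ and $N_j(d)$ are nonempty and different. By the same argument, they partition the contexts of $j$. In particular, every value occurs at coordinate $i$ of some tuple of $R$. So every set $N_i(e)$ equals $N_i(a)$ or $N_i(b)$, and the symmetric statement holds for $j$. Writing $w$ for the remaining coordinates, we obtain nonconstant $h_1,h_2:D\to\{0,1\}$ with
\[
R(x_i,x_j,w)\equiv h_1(x_i)+h_2(x_j)+R(a,c,w)\pmod2.
\]
If the last term is not constant, it changes along a single coordinate of $w$, and Lemma~\ref{lem:lin} applies. Thus, after complementing $h_2$ if necessary, $R$ is given by $h_1(x_i)=h_2(x_j)$. Two copies of $R$ with a common context define $h_1(x)=h_1(y)$, and likewise for $h_2$.

Suppose that two functions $h,h'$ obtained in this way, from the same relation or from different ones, induce different partitions of $D$. Then $(h,h')$ takes at least three values. Let $L$ consist of three elements on which it takes distinct values. The definable relation
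\[
\exists w\in L:\ h(x)=h(w)\ \wedge\ h'(y)=h'(w)
\]
allows exactly three of the four values of $(h(x),h'(y))$. It is not flip separable, contrary to Lemma~\ref{lem:flip}. So all the functions equal a single $h$ or its complement.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Theorem~\ref{thm:max} and Lemmas~\ref{lem:start}--\ref{lem:mixed} give everything except W[1]-hardness. Suppose that $\Gamma$ is not supermodular, is not hard, and satisfies neither (a) nor (b). We prove (c).

Let $h$ be given by Lemma~\ref{lem:struct}. Since (b) fails, $\Gamma$ contains a non-unary box. Fix $p=\{a_0,a_1\}$ with $h(a_0)=0$ and $h(a_1)=1$. This pair is a wire.

Let $S$ be a proper side of a non-unary box of $\Gamma$. Say that $S$ \emph{favors} $\varepsilon\in\{0,1\}$ if there are $a\in S$ and $b\notin S$ with $h(a)=\varepsilon\ne h(b)$. By (O2), $S$ favors some $\varepsilon$. The box has another proper side, so Lemma~\ref{lem:probe} gives a probe for $a$ on $\{a,b\}$. Joining its variable by a crisp $h$-equality to a variable with list $p$ gives a probe for $a_\varepsilon$ on $p$. An $h$-disequality in its place would give a probe for $a_{1-\varepsilon}$.

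By Lemma~\ref{lem:chain}, therefore, $\Gamma$ contains no $h$-disequality, and only one value is ever favored. Complementing $h$ if necessary, we may assume that this value is $1$. Put $H=h^{-1}(1)$. Since $S$ does not favor $0$, we have $S\subseteq H$ or $H\subseteq S$.

It remains to exclude $H\subsetneq S$. In that case choose $a\in H$, $b\in S\setminus H$ and $b'\notin S$. Let $S'$ be the proper side at another coordinate of the same box, and choose $c\in S'$ and $d\notin S'$. The pair $\{c,d\}$ is active. Take variables $x,w,y$ with lists $p$, $\{a,b,b'\}$ and $\{c,d\}$, and impose $h(x)=h(w)$ crisply. Add the following soft constraints:
\begin{itemize}
\item two copies of $w\in S\wedge y\in S'$, obtained by fixing the other coordinates of the box;
\item one copy of $w=b'$;
\item two copies of $y=d$.
\end{itemize}
For $y=c$ the best value is $2$. It is attained by $w=a$ or $w=b$, according to $h(x)$, and the same soft constraints hold in both cases. For $y=d$ the best value is $2+[x=a_0]$. So this is a probe for $a_0$ with switch $[y=d]$. We already have a probe for $a_1$, and Lemma~\ref{lem:chain} gives a contradiction. Hence every such $S$ lies in $H$, which is (c).
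\qed\end{proof}

\section{Characterizing Boolean languages}\label{sec:bool}

On the Boolean domain the assumption about unary relations can be dropped. We ignore empty relations, as they affect neither values nor distances. A language is \emph{$0$-valid} if each of its relations contains the all-zero tuple, and \emph{$1$-valid} if each contains the all-one tuple.

\begin{theorem}\label{thm:bool}
Let $\Gamma$ be a finite Boolean language. If $\Gamma$ is $0$-valid, $1$-valid or supermodular, then \Imp{\Gamma} is solvable in polynomial time. Otherwise it is NP-hard, and it is solvable in time $2^{O(k)}n^{O(1)}$ if
\begin{itemize}
\item every relation is a conjunction of literals, or
\item every relation is unary or is given by $x_i=x_j$ or by $x_i\ne x_j$.
\end{itemize}
In every remaining case it is \textup{W[1]}-hard.
\end{theorem}
\begin{proof}
A constant assignment is optimal for a $0$-valid or $1$-valid language. The other algorithms come from Theorem~\ref{thm:max} and Lemmas~\ref{lem:start}--\ref{lem:par}.

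Suppose that $\Gamma$ is not $0$-valid, $1$-valid or supermodular. Let $\Gamma^+$ be obtained by adding all unary relations. On the Boolean domain, a language satisfying (c) consists of unary relations, equalities, and conjunctions whose literals all have the same sign. Such a language is supermodular. So if neither listed case applies to $\Gamma$, the proof of Theorem~\ref{thm:main} shows that $\Gamma^+$ is hard. It remains to translate $\Gamma^+$-formulas into $\Gamma$-formulas.

Choose nonempty $R_0,R_1\in\Gamma$ that omit the all-zero and the all-one tuple, respectively. Along a shortest path from the all-zero tuple to a tuple of $R_0$, some step enters $R_0$. Fixing the other coordinates at this step gives the relation $x=1$. In the same way, $R_1$ gives $x=0$. Introduce variables $c_0,c_1$ to stand for the constants. Replace each nontrivial unary constraint by the corresponding single constraint, and delete the trivial ones.

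For every $R\in\Gamma$ and every $t\in R$, add the constraint $R(c_{t[1]},c_{t[2]},\dots)$, repeated more times than there were constraints before this step. All the added constraints hold for $(c_0,c_1)=(0,1)$. Some fail for $(0,0)$ and some for $(1,1)$, because of $R_0$ and $R_1$. They all hold for $(1,0)$ only if every relation of $\Gamma$ is closed under complementing tuples, and in that case complementing an assignment preserves its value.

So the maximum value is always attained with $(c_0,c_1)=(0,1)$. On such assignments, the translation preserves distances and shifts values by a constant. It therefore transfers both the NP-hardness in Theorem~\ref{thm:max} and the hardness of $\Gamma^+$ to $\Gamma$.
\qed\end{proof}

The language $\{x=y,\ x\wedge\neg y\}$ falls under none of the tractable cases, so its problem is W[1]-hard.

\end{document}
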